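# Homogeneous traffic, Euclidean functionals, and capacitated vehicle routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_k(\mathcal X_n)$ be the least total length of routes that start and end at a depot, serve at most $k$ customers each, and together serve $n$ independent random customers in $\mathbb R^d$, $d\ge2$. Its first-order behaviour is classical when $k/n^{1/d}$ tends to zero or to infinity. We settle the intermediate range. For every density with bounded support there is a continuous function $\Phi$ such that, almost surely,
$$\sup_{k\in\mathbb N}\left|\frac{V_k(\mathcal X_n)}{n^{1-1/d}\,\Phi(k/n^{1/d})}-1\right|\to0 .$$
The proof resembles the scheme of Gloria and Penrose for local subadditive functionals of a non-stationary input, the input here being the traffic of an optimal fleet. As an application we obtain an algorithm with running time $O(n\log^2n)$ whose approximation ratio tends to $1$, uniformly in $k$. The best earlier ratio known to us, for uniform points in a square, is $1.55$. We also disprove the conjecture of Nie and Zhou that their sweep algorithm is near-optimal.

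## 1. Introduction and informal statement of the results

In the capacitated vehicle routing problem with unit demands, one is given a finite set $\mathcal X\subset\mathbb R^d$ of customers, a depot at the origin, and a capacity $k$. A *route* is a closed polygon whose vertices are the depot and at most $k$ customers. A *solution* is a family of routes that serves each customer once. We write $V_k(\mathcal X)$ for the least total length of a solution.

Let $d\ge2$ and $\mathcal X_n=\{X_1,\dots,X_n\}$, where the $X_i$ are independent with a common density $f$ of bounded support. By the theorem of Beardwood, Halton and Hammersley [BHH], the length of the shortest tour through $\mathcal X_n$ is almost surely equivalent to $\beta_f\,n^{1-1/d}$, where $\beta_f=\beta_d\int f^{1-1/d}$ and $0<\beta_d<\infty$.

Haimovich and Rinnooy Kan [HR] showed that $V_k(\mathcal X_n)$ lies between the maximum and the sum of two quantities: the tour length and the radial cost $\frac2k\sum|X_i|$. This determines $V_k$ to first order if $k\ll n^{1/d}$ or $k\gg n^{1/d}$, and in both cases their tour partitioning heuristic is asymptotically optimal. If $k\sim cn^{1/d}$ the two quantities are comparable, and the bounds differ by a factor of up to two. Working in the plane, they asked what happens to the heuristic in this range.

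Later work concerns mostly uniform points in a square. Bompadre, Dror and Orlin [BDO] obtained the approximation ratio $1.995$. Mathieu and Zhou [MZ] improved it to $1.915$, and proved that tour partitioning is not asymptotically optimal for $k=\sqrt n$. Nie and Zhou [NZ] reached $1.55$ with a sweep algorithm, and conjectured that it achieves $1+\varepsilon$. We also mention Daganzo's heuristic formula [Da], Rhee's analysis for fixed $k$ [Rh], and the quasi-polynomial scheme of Das and Mathieu [DM] for arbitrary planar inputs. As far as we know, two questions have remained open for $k\sim cn^{1/d}$:

- Does $n^{1/d-1}V_k(\mathcal X_n)$ converge?
- Is there an asymptotically optimal polynomial algorithm, like that of Karp [Ka] for the travelling salesman?

The first part of this paper answers the first question. We prove that almost surely
$$\lim_{n\to\infty} n^{1/d-1}\,V_{\lfloor cn^{1/d}\rfloor}(\mathcal X_n)=\Phi(c),$$
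where $\Phi$ is given by a variational formula (Theorem 2.4). The usual theory of Euclidean functionals [Yu] does not apply. In units where the customers have density of order one, a macroscopic cube of side $R$ is crossed by about $R^{d-1}$ vehicles. Each of them travels a distance of order $R$, and its load couples distant regions.

Our approach resembles the scheme of Gloria and Penrose [GP]. They study a local subadditive functional of an input generated in a bounded domain, namely the random parking measure, which is not stationary. Stabilization lets them replace this input by a stationary one outside a negligible set. Insensitivity to boundary effects discards that set, and an averaging property gives the limit.

Here the local functional is the cost of the detours by which prescribed traffic collects the customers. The non-stationary input is the traffic of an optimal solution. No stabilization theorem is available for it, and our main task is to prove a substitute: at a suitable scale, the traffic that carries load is close to a stationary one in most cubes. The scale is found by an energy increment argument, of the kind used for the regularity lemma [Sz] and in quantitative ergodic theory [Ta]. An exact dilation then turns a good solution of one size into good solutions of all much larger sizes. Flux through the faces of cubes is also the obstacle for bipartite problems [GT, HW], but there it vanishes on the macroscopic scale.

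The second part concerns algorithms. The dilation is constructive and answers the second question (Theorem 5.1). We then show that near-optimal vehicles cannot always be confined to thin angular sectors, which refutes the conjecture of [NZ] (Theorem 5.2).

Section 2 introduces the local functional and reduces the limit theorem to two propositions. These are proved in Sections 3 and 4. Section 5 contains the applications. Our notation is as follows:

- $Q_R=[-R,R)^d$ and $Q=Q_1$;
- the *$s$-grid* is the partition of $\mathbb R^d$ into the cubes $sz+[0,s)^d$, $z\in\mathbb Z^d$;
- $|x|$ and $|x|_\infty$ are the Euclidean and supremum norms, and $\lfloor x\rfloor$ is taken coordinatewise;
- $T(\mathcal X)$ is the length of the shortest closed tour through $\mathcal X\cup\{0\}$;
- $V_k=V_{\lfloor k\rfloor}$ for real $k\ge1$, and $\mu_f=\int|x|f(x)\,dx$;
- $C_d$ denotes constants that depend only on $d$;
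- running times count operations on real numbers, including square roots and integer parts.

By scaling, we assume in Sections 2–4 that $f$ vanishes outside $Q$.

## 2. Vehicle routing and a local subadditive functional

### 2.1. Elementary bounds

Deleting a vertex from a polygon does not increase its length. Hence routes may be given auxiliary vertices, and $V_k$ is nondecreasing in $\mathcal X$. The next lemma goes back to [HR].

**Lemma 2.1.** *Let $k\in\mathbb N$ and let $\mathcal X\subset Q_R$ have $j$ points. Then*
$$\max\Big\{T(\mathcal X),\frac2k\sum_{x\in\mathcal X}|x|\Big\}\le V_k(\mathcal X)\le T(\mathcal X)+\frac2k\sum_{x\in\mathcal X}|x|.\tag{2.1}$$
*Moreover, in time $O(j\log j)$ one can compute a solution of length at most*
$$\frac2k\sum_{x\in\mathcal X}|x|+C_dRj^{1-1/d}\le C_dR\big(j/k+j^{1-1/d}\big).\tag{2.2}$$

*Proof.* Concatenating the routes gives a tour, and a route is at least twice as long as the distance to any of its customers. This proves the lower bound.

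Given a tour $x_1,\dots,x_j$ and a residue $\theta$ modulo $k$, return to the depot after each $x_i$ with $i\equiv\theta$. Each return costs at most $2|x_i|$, and averaging over $\theta$ gives the upper bound. For (2.2), use a tour that visits $\lceil j^{1/d}\rceil^d$ equal subcubes of $Q_R$ in snake order. ∎

### 2.2. Legs and detours

A *leg* is a triple $(p,p',s)$ consisting of a start $p\in\mathbb R^d$, an end $p'\in\mathbb R^d$ and a capacity $s\in\mathbb N$. Let $\mathcal L$ be a finite multiset of legs, and let $\operatorname{cap}(\mathcal L)$ be its total capacity. An *assignment* gives to each leg a sequence $x_1,\dots,x_j$ of $j\le s$ customers, no customer being used twice. The *detour* of the leg is the length of the path $p,x_1,\dots,x_j,p'$ minus $|p-p'|$. For a penalty $\Lambda\in\mathbb N$, set
$$S(\mathcal L,\mathcal X)=\min\big\{\text{total detour}+\Lambda\cdot\#\{\text{unassigned points of }\mathcal X\}\big\},$$
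the minimum being over all assignments.

**Lemma 2.2.** *The functional $S$ is translation invariant, and:*

1. $S(\mathcal L+\mathcal L',\mathcal X\cup\mathcal X')\le S(\mathcal L,\mathcal X)+S(\mathcal L',\mathcal X')$ *for disjoint* $\mathcal X,\mathcal X'$;
2. $0\le S(\mathcal L,\mathcal Y)-S(\mathcal L,\mathcal X)\le\Lambda\,\#(\mathcal Y\setminus\mathcal X)$ *if* $\mathcal X\subset\mathcal Y$;
3. $S(\mathcal L',\mathcal X)\le S(\mathcal L,\mathcal X)+\Lambda\operatorname{cap}(\mathcal L\setminus\mathcal L')$.

*Proof.* For (1), combine two assignments. For (2), a new customer may be left unassigned, and deleting a customer does not increase a detour. For (3), leave unassigned the customers of the missing legs. ∎

Call a measurable function $F$ of finite sets *$L$-Lipschitz* if $|F(\mathcal X)-F(\mathcal Y)|\le L\,\#(\mathcal X\triangle\mathcal Y)$. For integrable $g\ge0$, let $\mathcal P^{g,R}$ be a Poisson process of intensity $g(\cdot/R)$.

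**Lemma 2.3.** *Let $\eta>0$ and let $R=R_n$ satisfy $R^d/n\to1$. For all large $n$ and every $L$-Lipschitz $F$,*
$$\mathbb P\Big[\,\big|F(R\mathcal X_n)-\mathbb EF(\mathcal P^{g,R})\big|>L(\|f-g\|_1+\eta)R^d\,\Big]\le2e^{-\eta^2n/8}.$$

*Proof.* Changing one $X_i$ changes $F(R\mathcal X_n)$ by at most $2L$. By the bounded differences inequality [Mc], it deviates from its mean by more than $L\eta n/2$ with probability at most $2e^{-\eta^2n/8}$.

We can realize $\mathcal P^{f,R}$ as $R\mathcal X_N$, where $N$ is Poisson with mean $R^d$, so that $\mathbb E|N-n|=o(n)$. We can also couple $\mathcal P^{f,R}$ and $\mathcal P^{g,R}$ so that their symmetric difference has mean size $R^d\|f-g\|_1$. These two couplings bound the difference of the means. ∎

### 2.3. Main result

Fix $a,h\in\mathbb N$ and put $H=ha$. The cubes of the $H$-grid are called *patches*. A *type* is a pair $\tau=(v,\sigma)\in\mathbb Z^d\times\mathbb N$ with $v_1\ne0$. The leg of type $\tau$ at $z\in\mathbb Z^d$ is
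$$[z,\tau]=(az,\ az+av,\ a\sigma).$$

Fix a finite set $\mathcal T$ of types. A *list* is a map $r:\mathcal T\to\mathbb N\cup\{0\}$. It describes a stationary traffic, with $r(\tau)$ copies of $[z,\tau]$ for every $z$ and $\tau$. Let $\mathcal L(D,r)$ be the multiset of those legs of this traffic that start in the patch $D$. With $\mathcal P_\lambda$ a homogeneous Poisson process of intensity $\lambda$, set
$$W(r,\lambda)=\mathbb E\,S\big(\mathcal L(D,r),\mathcal P_\lambda\cap D\big).$$
This does not depend on $D$.

A *vehicle* is a finite sequence of legs $[z,\tau]$ with $\tau\in\mathcal T$. Its length is that of the closed polygon that leaves the origin and visits the start and the end of each leg in turn. A *schedule* $\Sigma$ is a finite family of vehicles. We write:

- $\#\Sigma$ for the number of its vehicles, and $|\Sigma|$ for their total length;
- $N_\Sigma(z,\tau)$ for the number of occurrences of $[z,\tau]$;
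- $\mathcal L_\Sigma(D)$ for the multiset of its legs that start in $D$.

An assignment of customers to the legs of $\Sigma$ yields polygons of total length $|\Sigma|$ plus the total detour.

**Definition.** A *plan* $\Pi$ of capacity $c>0$ consists of:

- data $a,h,\mathcal T$ as above, and a positive multiple $R$ of $H$;
- a schedule $\Sigma$ in which each vehicle has total capacity at most $cR$;
- a list $r_D$ and a number $\lambda_D\ge0$ for each patch $D\subset Q_R$.

Let $g$ equal $\lambda_D$ on $R^{-1}D$, and $0$ outside $Q$. Put $r(z,\tau)=r_D(\tau)$ if $az\in D\subset Q_R$, and $r(z,\tau)=0$ if $az\notin Q_R$. For $\tau=(v,\sigma)$, let
$$\bar r(z,\tau)=\max\{r(z',\tau):|z'-z|_\infty\le|v|_\infty\}.$$
The *energy* of the plan is
$$\mathcal E_\Lambda(\Pi)=\frac1{R^d}\Big[|\Sigma|+2\sqrt d\,a\,\#\Sigma+\sum_{D\subset Q_R}W(r_D,\lambda_D)+\Lambda\sum_{z,\tau}a\sigma\big(\bar r(z,\tau)-N_\Sigma(z,\tau)\big)_+\Big]+2\Lambda\|f-g\|_1 .$$

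Thus a plan pays for its vehicles, for the detours of a piecewise stationary traffic, and for any part of this traffic that its vehicles fail to supply. Taking the infimum over plans of capacity $c$, we set
$$\Phi_\Lambda(c)=\inf_\Pi\mathcal E_\Lambda(\Pi),\qquad\Phi(c)=\sup_{\Lambda\in\mathbb N}\Phi_\Lambda(c).$$

**Theorem 2.4.** *The function $\Phi$ is continuous and nonincreasing on $(0,\infty)$, and*
$$\max\{\beta_f,\,2\mu_f/c\}\le\Phi(c)\le\beta_f+2\mu_f/c.\tag{2.3}$$
*Almost surely,*
$$\lim_{n\to\infty}\ \sup_{k\in\mathbb N}\left|\frac{V_k(\mathcal X_n)}{n^{1-1/d}\,\Phi(k/n^{1/d})}-1\right|=0.\tag{2.4}$$

The theorem rests on two propositions. Write $\varphi_n(c)=n^{1/d-1}V_{cn^{1/d}}(\mathcal X_n)$.

**Proposition 2.5.** *For all $c>0$ and $\Lambda\in\mathbb N$, almost surely $\liminf_n\varphi_n(c)\ge\Phi_\Lambda(c)$.*

**Proposition 2.6.** *Let $\Pi$ be a plan of capacity $c$, let $\Lambda\in\mathbb N$, and put $\mathcal E=\mathcal E_\Lambda(\Pi)$. There is a procedure, determined by the integer data $(a,h,\mathcal T,R,\Sigma,\Lambda)$, with running time $O(n\log n)$ and the following property. For $n$ large and any integer $k\ge\lfloor cn^{1/d}\rfloor$, it returns a solution for $\mathcal X_n$ of capacity $k$. Its length $L_{n,k}$ satisfies, almost surely,*
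$$\limsup_{n\to\infty}\ \sup_{k\ge\lfloor cn^{1/d}\rfloor}n^{1/d-1}L_{n,k}\le\mathcal E+C_d\Big(\frac{\mathcal E}{c\Lambda}+\Big(\frac{\mathcal E}{\Lambda}\Big)^{1-1/d}\Big).\tag{2.5}$$

*Proof of Theorem 2.4.* By Proposition 2.5 and (2.2), $\Phi(c)$ is finite and $\liminf\varphi_n(c)\ge\Phi(c)$ almost surely. Apply Proposition 2.6 to plans with $\mathcal E_\Lambda(\Pi)\le\Phi(c)+1/\Lambda$, and let $\Lambda\to\infty$. This gives $\varphi_n(c)\to\Phi(c)$ almost surely, for each $c$. Monotonicity follows, and (2.3) follows from (2.1), [BHH] and the law of large numbers.

Let $k<k'$ be integers. A solution of capacity $k'$ becomes one of capacity $k$ after the deletion of at most $(1-k/k')n$ customers, who can be served separately by (2.2). Hence, for $c<c'$ and $\theta=1-c/c'$,
$$0\le\Phi(c)-\Phi(c')\le C_d(\theta/c+\theta^{1-1/d}).$$
So $\Phi$ is continuous. The $\varphi_n$ are monotone and almost surely converge at every rational $c$, so they converge uniformly on each interval $[1/L,L]$.

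If $k/n^{1/d}$ lies outside this interval, (2.1) and (2.3) show that the ratio in (2.4) is $1+O(1/L)+o(1)$, uniformly in $k$. Letting $L\to\infty$ proves (2.4). ∎

## 3. Stationary approximation of optimal traffic

This section proves Proposition 2.5. Fix $c$, $\Lambda$ and $\eta\in(0,1)$. We write $C$ for constants depending only on $d$ and $c$. Constants in $O(\cdot)$ may depend on all fixed parameters, but not on $n$ or on the sample. We extract from an optimal solution a plan of nearly the same cost, in six steps.

*Step 1. Choice of parameters.*

Choose $M\ge1$ with $\int_{\{f>M\}}f<\eta$. Choose $j_0\in\mathbb N$ and a function $g\ge0$ that vanishes outside $Q$, is constant on the cubes of the $2^{-j_0}$-grid, and satisfies $\|f-g\|_1\le\eta$.

Let $K\ge1/\eta$ be a power of two. Let $\mathcal T$ be the set of types with $|v|_\infty\le K+1$ and $\sigma\le K$, and put $B=2\cdot3^dKM$. Choose, in this order, a power of two $h$ and integers $J,I$ such that
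$$\frac{\#\mathcal T\,BK}{h}\le\eta,\qquad\frac{\#\mathcal T\,B}{\sqrt J}\le\eta,\qquad\frac{K^2J\log_2h}{I}\le\eta.\tag{3.1}$$
Set
$$b=\lceil n^{1/d}2^{-j_0}h^{-IJ}\rceil,\qquad R=2^{j_0}h^{IJ}b,\qquad k=\lfloor cn^{1/d}\rfloor.$$
Then $R=n^{1/d}+O(1)$ and $k\le cR$. Let $\mathcal X=R\mathcal X_n$ and $\mathcal Y=\{RX_i:i\le n,\ f(X_i)\le M\}$.

If $a=bh^j$ with $0\le j<IJ$, then $g(\cdot/R)$ is constant on each patch $D$; call its value $\lambda_D$. Almost surely, the following hold for all large $n$.

**(a)** We have $\#(\mathcal X\setminus\mathcal Y)\le\eta R^d$, and each cube of the $b$-grid contains at most $2Mb^d$ points of $\mathcal Y$.

**(b)** For every such $a$ and every family of lists $(r_D)_{D\subset Q_R}$ with entries at most $Ba^d$,
$$\sum_DW(r_D,\lambda_D)\le\sum_DS\big(\mathcal L(D,r_D),\mathcal X\cap D\big)+2\Lambda\eta R^d .$$

Property (a) is the strong law of large numbers for finitely many fixed sets, because $b/R$ does not depend on $n$. In (b), the sum on the right is $\Lambda$-Lipschitz in $\mathcal X$, and there are $n^{O(1)}$ choices of $a$ and $(r_D)$. So (b) follows from Lemma 2.3 and the Borel–Cantelli lemma. From now on the sample is fixed and satisfies (a) and (b).

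*Step 2. A range of scales on which the routes are nearly straight.*

Take an optimal solution for $\mathcal Y$. Its length $V$ is at most $RV_k(\mathcal X_n)\le CR^d$. By merging routes with at most $k/2$ customers, we may assume that there are at most $CR^{d-1}$ routes.

Traverse each route $i$ in discrete time. At each step, either move along the route by a distance at most $1$, or stay at a customer and serve it. This can be done with at most $CR^d$ steps in total. Before and after its working period, the vehicle rests at the depot. For $t\in\mathbb Z$, let $y_i(t)\in Q_R$ be its position and $q_i(t)$ the number of customers it has served. Define
$$A_\ell(i,t)=\ell^{-1}\big(y_i(t+\ell)-y_i(t),\ q_i(t+\ell)-q_i(t)\big)\in\mathbb R^{d+1},$$
and let $\|\cdot\|$ be the $\ell^2$ norm in $(i,t)$.

We have $|A_\ell|\le1$ and $\|A_\ell\|^2\le\|A_1\|^2\le CR^d$. Since $A_{2\ell}(i,t)=\frac12(A_\ell(i,t)+A_\ell(i,t+\ell))$, the parallelogram law gives
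$$\|A_\ell-A_{2\ell}\|^2=\|A_\ell\|^2-\|A_{2\ell}\|^2.$$
Hence there is $\ell_0\in\{b,bh^J,\dots,bh^{(I-1)J}\}$ with
$$\|A_{\ell_0}\|^2-\|A_{h^J\ell_0}\|^2\le CR^d/I.$$
By the Cauchy–Schwarz inequality, whenever $\ell/\ell_0\in[1,h^J]$ is a power of two,
$$\|A_\ell-A_{\ell_0}\|^2\le CJ(\log_2h)R^d/I\le C\eta K^{-2}R^d.\tag{3.2}$$

*Step 3. A scale on which the traffic is nearly homogeneous.*

Write $A_{\ell_0}(i,t)=(u,\omega)\in\mathbb R^d\times[0,1]$. Choose $v\in\mathbb Z^d$ with $v_1\neq0$ and $|v-Ku|_\infty\le1$, and put $\sigma=\lfloor K\omega\rfloor-1$. If $\sigma\ge1$, give $(i,t)$ the *label* $(v,\sigma)\in\mathcal T$. Otherwise leave it unlabelled.

Let $\nu_\tau(\Gamma)$ be the number of pairs $(i,t)$ with label $\tau$ and $y_i(t)\in\Gamma$. For a cube $\Gamma$ of the $\ell_0$-grid,
$$\nu_\tau(\Gamma)\le K\sum_{(i,t):\,y_i(t)\in\Gamma}\omega(i,t)\le B|\Gamma|.\tag{3.3}$$
Indeed, each customer contributes $1/\ell_0$ to at most $\ell_0$ terms of the sum. It contributes only if it lies in the concentric cube of side $3\ell_0$, to which (a) applies.

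For $s=h^j\ell_0$, $0\le j\le J$, let $\rho_{\tau,s}$ be the function on $Q_R$ equal to $\nu_\tau(\Gamma)/|\Gamma|$ on each cube $\Gamma$ of the $s$-grid. These functions are successive conditional expectations of $\rho_{\tau,\ell_0}\le B$, so their increments are orthogonal. Therefore some $a=h^j\ell_0$ with $0\le j<J$ satisfies, for $H=ha$,
$$\sum_\tau\|\rho_{\tau,a}-\rho_{\tau,H}\|_{L^2}^2\le\#\mathcal T\,B^2|Q_R|/J.$$
The Cauchy–Schwarz inequality and (3.1) then give
$$\sum_\tau\|\rho_{\tau,a}-\rho_{\tau,H}\|_{L^1}\le C\eta R^d.\tag{3.4}$$

Fix this $a$ and put $\ell=Ka$, so that $\ell\le H\le R$. For patches $D\subset Q_R$, define
$$r_D(\tau)=\big\lfloor\nu_\tau(D)/(h^d\ell)\big\rfloor.$$
By (3.3), $\ell\,r_D(\tau)\le Ba^d$.

Call $(i,t)$ *bad* if $|A_\ell(i,t)-A_{\ell_0}(i,t)|>1/K$. By (3.2), there are at most $C\eta R^d$ bad pairs.

*Step 4. Construction of the schedule.*

Choose independent uniform residues $\theta_i$ modulo $\ell$. A *window* is a pair $(i,t)$ with $t\equiv\theta_i$, regarded as the time interval $[t,t+\ell)$ of route $i$. For any choice of residues, at most $CR^d/\ell$ windows meet the working periods.

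If a window is not bad, the number of customers served in it lies between $a(K\omega-1)$ and $a(K\omega+1)$. It therefore satisfies
$$a\sigma\le q_i(t+\ell)-q_i(t)<a(\sigma+3).\tag{3.5}$$

A window is *active* if it is labelled and not bad. To an active window with label $\tau=(v,\sigma)$ we attach the leg $[z,\tau]$, where $z=\lfloor y_i(t)/a\rfloor$. Then
$$|az-y_i(t)|\le\sqrt d\,a,\qquad|az+av-y_i(t+\ell)|\le3\sqrt d\,a.\tag{3.6}$$
The legs attached to route $i$, in chronological order, form a vehicle. By (3.5), its total capacity is at most $k\le cR$. These vehicles form the schedule $\Sigma$, and together with $(r_D)$ and $(\lambda_D)$ they define a plan $\Pi$. Write $N=N_\Sigma$.

We claim that, for large $n$, the residues can be chosen so that
$$\ell\cdot\#\{\text{bad windows}\}+\sum_{z,\tau}\ell\,|N(z,\tau)-r(z,\tau)|\le C\eta R^d.\tag{3.7}$$

The first term has mean equal to the number of bad pairs. The mean of $\ell N(z,\tau)$ is $\nu_\tau(az+[0,a)^d)$ minus the number of bad pairs counted there. By (3.4), it follows that
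$$\sum_{z,\tau}\ell\,|\mathbb EN(z,\tau)-r(z,\tau)|\le C\eta R^d+O(R).$$
The last term comes from the integer parts, since only $O(1)$ pairs $(z,\tau)$ are involved.

Each active window serves at least $a$ customers. So $N(z,\tau)\le n/a$, and $N(z,\tau)$ is a sum of independent nonnegative contributions of the routes, each at most $k/a$. Consequently
$$\operatorname{Var}\big(\ell N(z,\tau)\big)\le\ell^2\,\frac ka\,\frac na=O(R^{d+1}).$$
As $d\ge2$, the standard deviation is $o(R^d)$. The left side of (3.7) thus has mean at most $C\eta R^d$, which proves the claim. Fix such residues.

*Step 5. Insensitivity to boundary effects.*

Assign to each leg $a\sigma$ of the customers served in its window, in their original order. Then withdraw all customers that lie within supremum distance $2\ell$ of the complement of their patch. An assigned customer is within supremum distance $\ell+a\le2\ell$ of the start of its leg. So each customer that remains assigned lies in the patch where its leg starts.

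There are four kinds of unassigned points of $\mathcal X$:

- at most $\eta R^d$ lie outside $\mathcal Y$;
- at most $C\eta R^d$ are served in bad windows, by (3.7);
- at most $3a\cdot CR^d/\ell\le C\eta R^d$ are left over in other windows, by (3.5);
- at most $CM(K/h)R^d\le C\eta R^d$ were withdrawn, by (a) and (3.1).

For each active window, add to route $i$ a return trip from $y_i(t)$ to the start of the leg, and another from $y_i(t+\ell)$ to its end. By (3.6), this costs at most $Ca\,R^d/\ell\le C\eta R^d$ in total. The resulting curves visit the endpoints of the legs and the assigned customers in the right order. Hence $|\Sigma|$ plus the total detour is at most $V+C\eta R^d$, and
$$|\Sigma|+\sum_{D\subset Q_R}S\big(\mathcal L_\Sigma(D),\mathcal X\cap D\big)\le V+C\Lambda\eta R^d.\tag{3.8}$$

*Step 6. Conclusion.*

Since $a\sigma\le\ell$, Lemma 2.2(3) and (3.7) allow us to replace $\mathcal L_\Sigma(D)$ by $\mathcal L(D,r_D)$ in (3.8), at a cost of $C\Lambda\eta R^d$. Property (b) then yields
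$$|\Sigma|+\sum_DW(r_D,\lambda_D)\le V+C\Lambda\eta R^d.$$

It remains to bound the other terms of the energy. First, $a\,\#\Sigma\le(R/K)\,CR^{d-1}\le C\eta R^d$.

Next, $\bar r(z,\tau)\neq r(z,\tau)$ only if $az$ is within supremum distance $(K+1)a$ of the boundary of a patch of $Q_R$. There are at most $C(K/h)(R/a)^d$ such $z$, and $\ell\,\bar r\le Ba^d$ everywhere. By (3.7) and (3.1),
$$\sum_{z,\tau}a\sigma(\bar r-N)_+\le C\eta R^d+C\,\#\mathcal T\,B(K/h)R^d\le C\eta R^d.$$

Finally, $\|f-g\|_1\le\eta$. Thus, almost surely for all large $n$,
$$\Phi_\Lambda(c)\le\mathcal E_\Lambda(\Pi)\le R^{1-d}V_k(\mathcal X_n)+C\Lambda\eta .$$
Letting $n\to\infty$, and then $\eta\to0$ along a sequence, proves Proposition 2.5. ∎

## 4. Dilation of plans

We now enlarge a schedule without changing the size or the density of its legs. Call $m\in\mathbb N$ *admissible* if $m\equiv1$ modulo $\prod_{(v,\sigma)\in\mathcal T}|v_1|$, and set
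$$Y_m=\{0\}\times\{0,\dots,m-1\}^{d-1}.$$
For each vehicle of $\Sigma$ and each $y\in Y_m$, form a new vehicle by replacing every leg $[z,\tau]$, $\tau=(v,\sigma)$, with the $m$ consecutive legs
$$[mz+y+tv,\ \tau],\qquad t=0,\dots,m-1 .$$
Let $\Sigma^m$ be the resulting schedule.

**Lemma 4.1.** *Let $\Pi$ be a plan of capacity $c$ and let $m$ be admissible. Each vehicle of $\Sigma^m$ has total capacity at most $cmR$, and*
$$|\Sigma^m|\le m^d\big(|\Sigma|+2\sqrt d\,a\,\#\Sigma\big).\tag{4.1}$$
*For each $\tau\in\mathcal T$, we have $\max_xN_{\Sigma^m}(x,\tau)=\max_zN_\Sigma(z,\tau)$ and*
$$\sum_{x\in\mathbb Z^d}\big(r(\lfloor x/m\rfloor,\tau)-N_{\Sigma^m}(x,\tau)\big)_+\le m^d\sum_{z\in\mathbb Z^d}\big(\bar r(z,\tau)-N_\Sigma(z,\tau)\big)_+ .\tag{4.2}$$

*Proof.* The capacity of a vehicle is multiplied by $m$. Apart from its two edges at the depot, the new polygon is the old one dilated by $m$ and translated by $ay$. Since $|ay|\le\sqrt d\,am$ and $\#Y_m=m^{d-1}$, this gives (4.1).

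As $v_1$ is invertible modulo $m$, the map
$$(z,y,t)\mapsto x=mz+y+tv$$
is a bijection from $\mathbb Z^d\times Y_m\times\{0,\dots,m-1\}$ onto $\mathbb Z^d$. Indeed, $x_1$ modulo $m$ determines $t$, and then $x-tv$ determines $z$ and $y$. Hence $N_{\Sigma^m}(x,\tau)=N_\Sigma(z,\tau)$.

Moreover $|\lfloor x/m\rfloor-z|_\infty\le|v|_\infty$, so that $r(\lfloor x/m\rfloor,\tau)\le\bar r(z,\tau)$. Each $z$ corresponds to exactly $m^d$ points $x$, and (4.2) follows. ∎

*Proof of Proposition 2.6.*

*Step 1. The procedure.*

Let $m$ be the largest admissible integer with $mR\le n^{1/d}$. Then $(mR)^d/n\to1$. Put $\mathcal X=mR\,\mathcal X_n$ and $j_n=\lfloor\sqrt{\log\log n}\rfloor$.

In each patch $D'\subset Q_{mR}$, keep $j_n$ customers, or all of them if there are fewer. By exhaustive search, find an assignment of the kept customers to $\mathcal L_{\Sigma^m}(D')$ that attains the minimum defining $S$. The vehicles of $\Sigma^m$ serve the assigned customers, and the others are served by the solution of (2.2). Finally, scale back by $1/(mR)$.

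By Lemma 4.1, the capacity constraint holds, and the number of legs starting in a patch is bounded by a constant $L$. A patch therefore has at most $j_n!\,(L+1)^{j_n}=(\log n)^{o(1)}$ assignments. There are $O(n)$ patches and $O(n)$ legs, so the running time is $O(n\log n)$.

*Step 2. Averaging.*

Let $Z$ be the total detour plus $\Lambda$ times the number of unassigned customers. Define
$$F(\mathcal X)=\sum_{D\subset Q_R}\ \sum_{D'\subset mD}\Big[S\big(\mathcal L(D',r_D),\mathcal X\cap D'\big)+\Lambda\big(\#(\mathcal X\cap D')-j_n\big)_+\Big],$$
where both sums run over patches. If $D'\subset mD$ and $ax\in D'$, then $r_D(\tau)=r(\lfloor x/m\rfloor,\tau)$. So Lemma 2.2 and (4.2) give
$$Z\le F(\mathcal X)+m^d\Lambda\sum_{z,\tau}a\sigma\big(\bar r(z,\tau)-N_\Sigma(z,\tau)\big)_+ .$$

The function $F$ is $2\Lambda$-Lipschitz. Each $mD$ consists of $m^d$ patches, on which $\mathcal P^{g,mR}$ has intensity $\lambda_D$. Since $j_n\to\infty$,
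$$m^{-d}\,\mathbb EF(\mathcal P^{g,mR})\to\sum_{D\subset Q_R}W(r_D,\lambda_D).$$
Lemma 2.3, the Borel–Cantelli lemma and (4.1) now show that, almost surely,
$$\limsup_{n\to\infty}\ n^{-1}\big(|\Sigma^m|+Z\big)\le\mathcal E.$$

*Step 3. Conclusion.*

The vehicles of $\Sigma^m$ travel a total distance at most $|\Sigma^m|+Z$. At most $Z/\Lambda\le(\mathcal E/\Lambda+o(1))n$ customers are unassigned. By (2.2), serving them costs at most
$$C_d\Big(\frac{\mathcal E}{c\Lambda}+\Big(\frac{\mathcal E}{\Lambda}\Big)^{1-1/d}+o(1)\Big)n,$$
uniformly in $k\ge\lfloor cn^{1/d}\rfloor$. Dividing by $mR\sim n^{1/d}$ gives (2.5). ∎

## 5. Application to approximation algorithms

### 5.1. An asymptotically optimal algorithm

**Theorem 5.1.** *For each $d\ge2$ there is a deterministic algorithm with running time $O(n\log^2n)$ that returns a solution of length $\mathrm{ALG}_k(\mathcal X)$ and has the following property. For every density $f$ with bounded support, almost surely,*
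$$\lim_{n\to\infty}\ \sup_{k\in\mathbb N}\frac{\mathrm{ALG}_k(\mathcal X_n)}{V_k(\mathcal X_n)}=1.$$

*Proof.* First divide the input by the least integer $\rho\ge1$ for which it lies in $(-\rho,\rho)^d$. Almost surely, $\rho$ is eventually equal to a deterministic constant, so we may assume that $f$ vanishes outside $Q$.

The procedures of Proposition 2.6 are indexed by finite strings of integers. Fix an enumeration of these strings. Run the first $\lceil\sqrt{\log n}\rceil$ procedures, stopping each after $n(\log n)^{3/2}$ operations, and also compute the solution of (2.2). Return the shortest feasible output. Any fixed procedure is included, and runs to completion, once $n$ is large.

Let $\varepsilon>0$. Choose $c_1>0$ so small that, almost surely for large $n$, the solution of (2.2) is within a factor $1+\varepsilon$ of the radial lower bound in (2.1) for all $k\le c_1n^{1/d}$.

The function $\Phi$ is continuous and nonincreasing, with a positive limit at infinity. So there are $c_1<\dots<c_L<c_{L+1}=\infty$ such that
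$$\Phi(c_j)\le(1+\varepsilon)\Phi(c)\qquad\text{for }c_j\le c<c_{j+1}.$$
For each $j\le L$, choose $\Lambda$ and a plan of capacity $c_j$ for which the right side of (2.5) is at most $(1+\varepsilon)\Phi(c_j)$. By (2.4), these finitely many procedures achieve the ratio $(1+\varepsilon)^2+o(1)$, uniformly in $k\ge c_1n^{1/d}$. ∎

*Remark.* The algorithm does not need to know $f$. We obtain no useful rate of convergence, and the result says nothing about worst-case inputs. Like $\beta_d$, the function $\Phi$ is not found in closed form.

### 5.2. Failure of the sweep algorithm

Let $d=2$. Call a solution an *$M$-sweep* if the customers, ordered by polar angle about the depot, can be cut into consecutive blocks of at most $Mk$ points so that each route serves a single block.

The algorithm of [NZ] returns an $M$-sweep with $M$ constant. The conjecture there is that, for uniform points in the unit square, any fixed depot and any capacity, a large enough $M$ gives the ratio $1+\varepsilon$ with probability tending to one. The next result shows that this fails, however well each block is solved.

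**Theorem 5.2.** *There exist $\alpha\in(0,1/4)$ and $\varepsilon>0$ with the following property. Let the $n$ customers be independent and uniform in $[0,1]^2$, let the depot be $(-1,-\alpha)$, let $k=\lfloor\sqrt n/\alpha\rfloor$, and let $M=o(\sqrt n)$. For all large $n$, with probability at least $1/2$, every $M$-sweep has length at least $(1+\varepsilon)$ times the optimum.*

The reason is that vehicles bound for the far lower corner travel just outside the square. They would do better to travel just inside it and collect customers on the way. Collecting customers in passing is also the idea behind the lower bound in [MZ].

*Proof.* Dilate by $R=\sqrt n$, and let $V\le CR^2$ be the optimum. Constants $C,C_1,C_2,L,\delta$ below do not depend on $\alpha$. It suffices to show that an $M$-sweep of length at most $V+\alpha R^2$ can be shortened by $\varepsilon_1R^2$, for some $\varepsilon_1=\varepsilon_1(\alpha)>0$.

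The events used below concern only the sample. All have probability tending to one, except for one that has probability at least $4/5$.

*Step 1. Many customers near the lower side are expensive.*

Let $G=[0,R/2]\times[0,\alpha R]$ and $U=[0,R]\times[2\alpha R,R]$. The part of the solution inside $U$ becomes a connected Eulerian graph when we add $\partial U$ and double some disjoint arcs of $\partial U$. By [BHH], this part has length at least $(\beta_2(1-2\alpha)-o(1))R^2$.

By (2.1), $V\le(\beta_2+C\alpha+o(1))R^2$. So the part of the solution outside $U$ has length at most $C_1\alpha R^2$.

Put $L=16C_1$. A customer of $G$ incident to an edge longer than $L$ accounts for the adjacent piece of that edge of length $L/2$. These pieces do not overlap and lie outside $U$. Hence there are at most $\alpha R^2/8$ such customers.

Choose $\delta\in(0,1)$ so small that the set
$$E=\{(p,q)\in\mathbb R^2\times\mathbb R^2:\ |p|,|q|\le L,\ \ |p|+|q|-|p-q|<4\delta\}$$
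has Lebesgue measure at most $1/20$. Consider the customers $x\in G$ for which two other customers $p,q$ satisfy $(p-x,q-x)\in E$. Their expected number is at most $\alpha R^2/40$. With probability at least $4/5$, there are at most $\alpha R^2/8$ of them.

The set $G$ contains $(\frac12+o(1))\alpha R^2$ customers. So at least $\alpha R^2/5$ of them have the property that deleting them from their route saves at least $4\delta$. Among these, *mark* at least $\alpha R^2/10$, no two of which are consecutive on a route. The savings from deleting marked customers then add up.

Cut $G$ into $\lceil\alpha R/\delta\rceil$ horizontal strips of equal height. By Chernoff's bound, each contains at most $R$ customers. Put $N=\lfloor\alpha^4R/5\rfloor$, and select the $N$ strips with the most marked customers. Together they contain at least $\delta NR/20$ marked customers.

*Step 2. Rerouting the vehicles bound for the corner.*

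The triangle with vertices $((1-\alpha)R,0)$, $(R,0)$ and $(R,\alpha^2R/(2-\alpha))$ is the part of the square below a ray from the depot. It has area at least $\alpha^3R^2/4$ and diameter at most $2\alpha R$, and it is disjoint from $G$.

All but at most $2Mk=o(R^2)$ of its customers belong to blocks contained in it. As $k\le R/\alpha$, at least $N$ routes serve only customers in the triangle. Take $N$ of them and delete their edges at the depot, each of which has length at least $(2-\alpha)R$.

Join the remaining paths into one, at a cost of at most $2\alpha RN$. Cut this path into $\lceil(1+2\alpha)N\rceil$ pieces, possibly empty, of at most $k-\lceil R\rceil$ customers each. Serve each piece by a new route, treating an empty piece as the point $(R,0)$.

Let $N$ of the new routes travel outwards along the lower sides of the $N$ selected strips, by way of points $(0,y)$ and $(R,y)$ with $0\le y\le\alpha R$. Every connection between the depot and a piece has length at most $(2+C\alpha)R$. So these changes increase the total length by at most $C_2\alpha NR$.

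Each of these $N$ routes has spare capacity at least $R$. It collects the marked customers of its strip by vertical return trips, at a cost of at most $2\delta$ each. Deleting them from their old routes saves at least $4\delta$ each. The net saving is therefore at least
$$\big(\delta^2/10-C_2\alpha\big)NR.$$
For $\alpha<\min\{1/4,\ \delta^2/(20C_2)\}$ and $n$ large, this exceeds $\varepsilon_1R^2$ with $\varepsilon_1=\delta^2\alpha^4/200$. ∎
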